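\documentclass[12pt]{amsart}

\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Fo}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Spatial asymptotics for heat kernels]{A short proof of the spatial asymptotics for heat kernels of L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaleta and Sztonyk computed the limit of $p_t(r\theta-y)/(t\,\nu(r\theta))$ as $r\to\infty$, uniformly in time and direction, for a large class of convolution semigroups on $\Rd$ with kernels $p_t$ and L\'evy densities $\nu$. We give a short and self-contained proof of their theorem. We cut the jumps at a high level, so that only the term with exactly one long jump matters, and we find its limit by dominated convergence. No asymptotics of convolution powers is needed. The argument also allows an arbitrary Gaussian part and requires less regularity of the symbol.

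\bigskip
\noindent
2020 {\it MS Classification}: Primary 47D03, 60J35, 35A08; Secondary 60G51, 60E07.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Heat kernels of nonlocal operators describe the motion of particles that can jump. They rarely have a closed form. Far from the origin, however, they often follow the jump intensity, because the cheapest way to travel a long distance is to make one long jump. In this paper we turn this explanation directly into a proof.

Fix $d\geq1$, a vector $b\in\Rd$, a symmetric nonnegative definite $d\times d$ matrix $A$, and a L\'evy measure $\nu$ on $\Rd\setminus\{0\}$, so that $\int(1\wedge|z|^2)\,\nu(dz)<\infty$. Put
$$
\psi(\xi)=-i\,\xi\cdot b+\xi\cdot A\xi+\Phi(\xi),\qquad
\Phi(\xi)=\int\big(1-e^{i\xi\cdot z}+i\,\xi\cdot z\,\ind{|z|<1}\big)\,\nu(dz).
$$
Let $P_t$, $t>0$, be the probability measures with Fourier transforms $\Fo P_t(\xi)=\int e^{i\xi\cdot z}P_t(dz)=e^{-t\psi(\xi)}$. They are the distributions of a L\'evy process. The continuous density of $P_t$, when there is one, is denoted by $p_t$ and called the heat kernel.

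The behaviour of $p_t$ at infinity was found by Blumenthal and Getoor \cite{BG} for isotropic stable semigroups, by Dziuba\'nski \cite{D} for more general stable ones, and by Cygan, Grzywny and Trojan \cite{CGT} for unimodal semigroups with regularly varying symbols. On the line, the parallel question for tails belongs to the theory of subexponential and convolution equivalent laws \cite{EGV,Pa}; see \cite{Ma} for densities and \cite{WX} for recent uniform local results. The theorem of Kaleta and Sztonyk \cite[Theorem 1]{KS} holds in every dimension, needs neither symmetry nor scaling, and covers exponentially decaying L\'evy densities. Its relativistic case was recently applied in \cite{BGS}. Kaleta and Ponikowski \cite{KP} characterized its key hypothesis, quoting the asymptotics of convolution powers and of compound Poisson densities from \cite{KS}. We know of no other proof of the full theorem.

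The proof in \cite{KS} cuts the jumps at a time-dependent level $h(t)$, which tends to $0$ with $t$. Every number of jumps longer than $h(t)$ then contributes to the limit. One therefore has to find, by induction and uniformly in the level, the asymptotics of all convolution powers of the restricted L\'evy density. These are summed with the help of bounds from \cite{KS17}, and the sum is convolved with a small-jump kernel estimated in \cite{KS15}.

We cut at a \emph{high} level $R$ instead, and let $R\to\infty$ at the very end. If $\nu_R$ is the density of jumps longer than $R$, and $q^R_t$ is the part of $p_t$ coming from paths without such jumps, then
\begin{equation}\label{eq:key}
0\;\leq\; p_t-q_t^R-t\,\nu_R*q_t^R\;\leq\; t^2\,\nu_R*\nu_R*p_t .
\end{equation}
This is just a remainder estimate for the exponential series. The main hypothesis of the theorem says that $\nu_R*\nu_R$ is small for large $R$. The kernel $q_t^R$ decays faster than every exponential. Only $t\,\nu_R*q_t^R$ is left, and dominated convergence applies to it.

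To state the result, let $\Psi(s)=\sup_{|\xi|\leq s}\Re\Phi(\xi)$ and $\Psi_-(u)=\sup\{s>0:\Psi(s)=u\}$ for $0<u<\sup\Psi$. We write $B(x,\rho)$ for closed balls. The hypotheses of \cite{KS} are as follows.

\medskip
\begin{itemize}
\item[\textbf{(A)}] The matrix $A$ is either zero or positive definite.

\medskip
\item[\textbf{(B)}] The measure $\nu$ has a density with $\nu(x)\leq C_0f(|x|)$ for $x\neq0$, where $f:(0,\infty)\to(0,\infty)$ is nonincreasing,
\begin{equation}\label{eq:low}
\liminf_{s\to0^+}\frac{\nu(\{x:|x|>s/2\})}{f(s)s^d}>0,
\end{equation}
and
\begin{equation}\label{eq:K}
K(R):=\sup_{|x|>1}\frac{1}{f(|x|)}\int_{|z|>R,\ |x-z|>R}f(|x-z|)f(|z|)\,dz\longrightarrow0\quad\text{as }R\to\infty.
\end{equation}

\medskip
\item[\textbf{(C)}] For a set $E\subset\Sd$ and numbers $\kappa\geq0$, $C_1>0$, we have $\nu(r\theta)\geq C_1f(r)$ for all $r>0$, $\theta\in E$, and
\begin{equation}\label{eq:C}
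\lim_{r\to\infty}\frac{\nu(r\theta-y)}{\nu(r\theta)}=e^{\kappa\theta\cdot y},\qquad\theta\in E,\ y\in\Rd.
\end{equation}

\medskip
\item[\textbf{(D)}] For a nonempty bounded set $T\subset(0,\infty)$ and a number $C_2>0$,
$$
\int_{\Rd}e^{-t\Re\Phi(\xi)}|\xi|\,d\xi\leq C_2\,\Psi_-(1/t)^{d+1},\qquad t\in T.
$$
\end{itemize}

\medskip
\noindent
In \cite{KS} the numerator in \eqref{eq:low} is printed with $s$ in place of $s/2$. We use the weaker condition, which is the corrected form given in \cite{KP}, so both versions are covered.

Apart from the L\'evy--Khintchine formula and Fourier inversion, we use one external fact \cite[Theorem 25.17]{Sato}. For any triplet $(b,A,\nu)$ and any $\xi\in\Rd$ with $\int_{|z|>1}e^{\xi\cdot z}\nu(dz)<\infty$,
\begin{equation}\label{eq:sato}
\int e^{\xi\cdot z}P_t(dz)=e^{-t\widetilde\psi(\xi)},\qquad
\widetilde\psi(\xi):=-\xi\cdot b-\xi\cdot A\xi+\int\big(1-e^{\xi\cdot z}+\xi\cdot z\,\ind{|z|<1}\big)\nu(dz).
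\end{equation}

\begin{theorem}[{\cite[Theorem 1]{KS}}]\label{thm:main}
Assume \textbf{(A)}--\textbf{(D)}. Then $\widetilde\psi(\kappa\theta)$ is finite for $\theta\in E$, the kernel $p_t$ exists for $t\in T$, and the following statements are true.
\begin{itemize}
\item[(a)] For all $t\in T$, $\theta\in E$ and $y\in\Rd$,
\begin{equation}\label{eq:main}
\lim_{r\to\infty}\frac{p_t(r\theta-y)}{t\,\nu(r\theta)}=e^{-t\widetilde\psi(\kappa\theta)+\kappa\theta\cdot y}.
\end{equation}
In particular, the limit is $1$ when $\kappa=0$.
\item[(b)] Suppose that \eqref{eq:C} holds uniformly on $E\times D$ for each compact $D\subset\Rd$. Then \eqref{eq:main} holds uniformly in $(t,\theta,y)\in T\times E\times B(0,\varrho)$ for each $\varrho>0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:main}
\leavevmode
\begin{itemize}
\item[(a)] We prove a little more. Assumption \textbf{(A)} is never used. Conditions \eqref{eq:low} and \textbf{(D)} enter only through two crude consequences (Lemma \ref{lem:crude}): for some $C,N>0$,
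\begin{gather}
f(s)\leq Cs^{-N},\qquad 0<s\leq1,\label{eq:poly}\\
\int_{\Rd}e^{-t\Re\psi(\xi)}|\xi|\,d\xi\leq e^{C/t},\qquad t\in T.\label{eq:weakD}
\end{gather}
So Theorem \ref{thm:main} holds for every $A$, with \eqref{eq:poly} in place of \eqref{eq:low}, and for every bounded $T$ satisfying \eqref{eq:weakD}. Section \ref{sec:ex} shows that this covers further semigroups.

\item[(b)] Several tools below are borrowed, although we prove all that we use. Sorting paths by the number of long jumps is standard in small-time expansions \cite{Le,FH}. Inequality \eqref{eq:meyer} is a form of the bound obtained from Meyer's construction in \cite{BGK}. Tail bounds for truncated semigroups were converted into density bounds by means of a gradient estimate in \cite{Sz,KS15}. The proof of Lemma \ref{lem:F}(a) and the use of Fatou's lemma in \eqref{eq:fatou} follow \cite[Lemmas 1(b) and 2]{KS}. The simplification comes from the choice of cutoffs. The high level $R$ removes the analysis of convolution powers, and a level proportional to $t$ in Section \ref{sec:short} removes the estimates at the scale $h(t)$.
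\end{itemize}
\end{remark}

The same proof gives the companion result \cite[Theorem 2]{KS} on finite L\'evy measures. For such a measure, of total mass $|\nu|$, put
$$
\widetilde b=b-\int_{|z|<1}z\,\nu(z)\,dz,\qquad
\widetilde p_t=e^{-t|\nu|}\sum_{n\geq1}\frac{t^n}{n!}\,\nu^{*n}.
$$

\begin{theorem}\label{thm:finite}
Assume \textbf{(B)} and \textbf{(C)}, and let $T=(0,t_0]$ with any $t_0>0$. If $A$ is positive definite, then statements (a) and (b) of Theorem \ref{thm:main} hold, whether or not $\nu$ is finite. If $A=0$ and $\nu$ is finite, they hold with $p_t$ replaced by $\widetilde p_t(\,\cdot-t\widetilde b)$, the density of the absolutely continuous part of $P_t$.
\end{theorem}

The shift by $t\widetilde b$ is not displayed in \cite[Theorem 2]{KS}; it matters only when $\kappa\theta\cdot\widetilde b\neq0$.

Section \ref{sec:prel} introduces the truncated semigroups and proves \eqref{eq:key} along with some elementary bounds. Section \ref{sec:short} shows that $q_t^R$ is negligible. Theorems \ref{thm:main} and \ref{thm:finite} are proved in Sections \ref{sec:proof} and \ref{sec:finite}, and Section \ref{sec:ex} contains two examples.

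\section{Preliminaries}\label{sec:prel}

Let $t_0=\sup T$. The letter $c$ stands for positive constants that may change from line to line. Unless we say otherwise, they depend only on $d$, $b$, $A$, $\nu$ and the data in the hypotheses. In particular they do not depend on $t$, $\theta$ or $R$. For a function $g\geq0$ and a measure $\mu$, the convolution $g*\mu(x)=\int g(x-z)\,\mu(dz)$ is defined at every point.

\begin{lemma}\label{lem:crude}
Condition \eqref{eq:low} implies \eqref{eq:poly}, and \textbf{(D)} implies \eqref{eq:weakD}.
\end{lemma}

\begin{proof}
Every L\'evy measure satisfies $\nu(\{|x|>s\})\leq cs^{-2}$ for $s\leq1$. So \eqref{eq:low} gives $f(s)\leq cs^{-d-2}$ for small $s$, and by monotonicity for all $s\leq1$.

Next, fix $t_1\in T$. For $t\in T$ let $s=\Psi_-(1/t)$. As $\Psi$ is continuous, $\Psi(s)=1/t$, so $\Re\Phi\leq1/t$ on $B(0,s)$. Hence
$$
s^{d+1}e^{-t_1/t}\leq c\int_{\Rd}e^{-t_1\Re\Phi(\xi)}|\xi|\,d\xi ,
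$$
and the right side is a finite constant, by \textbf{(D)} at time $t_1$. Since $\Re\psi\geq\Re\Phi$, condition \textbf{(D)} at time $t$ now bounds the integral in \eqref{eq:weakD} by $ce^{t_1/t}$. The factor $c$ can be absorbed into the exponential because $t\leq t_0$.
\end{proof}

For $R>0$ let $\nu_R(z)=\nu(z)\ind{|z|>R}$, let $|\nu_R|$ be its integral, and define $Q_t^R$ by
$$
\Fo Q_t^R=\exp\big(-t\psi-t\,\Fo\nu_R\big).
$$
Thus $Q^R_t$ is $e^{-t|\nu_R|}$ times the time-$t$ law of the L\'evy process with drift $b-\int_{R<|z|<1}z\,\nu(z)dz$, Gaussian matrix $A$ and L\'evy density $\nu-\nu_R$. It is the part of $P_t$ coming from paths with no jump longer than $R$. We also set $\nu_\infty=0$ and $Q_t^\infty=P_t$. Comparing Fourier transforms, we get
\begin{equation}\label{eq:series}
Q_t^R=\sum_{n\geq0}\frac{t^n}{n!}\,(\nu_\delta-\nu_R)^{*n}*Q_t^\delta,\qquad0<\delta<R\leq\infty.
\end{equation}

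Let $t\in T$. By \eqref{eq:weakD} and Fourier inversion, each $Q_t^R$, $0<R\leq\infty$, has a bounded $C^1$ density $q_t^R$, with $q_t^\infty=p_t$, and
\begin{equation}\label{eq:grad}
\|\nabla q_t^R\|_\infty\leq e^{t|\nu_R|}\int_{\Rd}e^{-t\Re\psi(\xi)}|\xi|\,d\xi\leq e^{t|\nu_R|+C/t}.
\end{equation}
Written for these densities, the series in \eqref{eq:series} has continuous terms and converges uniformly, so the identity holds at every point. Using $1/n!\leq1/(n-1)!$ for $n\geq1$, we obtain
\begin{equation}\label{eq:meyer}
q_t^R\leq q_t^\delta+t\,(\nu_\delta-\nu_R)*q_t^R .
\end{equation}
In the same way, \eqref{eq:series} with the levels $R<\infty$ in place of $\delta<R$ gives
$$
0\leq p_t-q_t^R-t\,\nu_R*q_t^R=\sum_{n\geq2}\frac{t^n}{n!}\,\nu_R^{*n}*q_t^R
\leq\sum_{n\geq2}\frac{t^n}{(n-2)!}\,\nu_R^{*n}*q_t^R=t^2\,\nu_R*\nu_R*p_t,
$$
which is \eqref{eq:key}.

From now on $R$ is finite. Since $\nu-\nu_R$ has bounded support, \eqref{eq:sato} shows that for all $\xi\in\Rd$ and $t>0$,
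\begin{equation}\label{eq:laplace}
\int e^{\xi\cdot z}\,Q_t^R(dz)=e^{t\Lambda_R(\xi)},
\end{equation}
where
$$
\Lambda_R(\xi)=\xi\cdot b+\xi\cdot A\xi+\int\big(e^{\xi\cdot z}\ind{|z|\leq R}-1-\xi\cdot z\,\ind{|z|<1}\big)\nu(z)\,dz.
$$

\begin{lemma}\label{lem:tail}
For all $R>0$ and $\xi\in\Rd$ we have $\Lambda_R(\xi)\leq c(1+|\xi|^2)e^{R|\xi|}$. Consequently, for all $R,\lambda,\rho,t>0$ and $x\neq0$,
\begin{gather}
Q_t^R(B(x,\rho))\leq\exp\big(-\lambda(|x|-\rho)+c\,t\,(1+\lambda^2)e^{R\lambda}\big),\label{eq:chernoff}\\
\sup_{0<t\leq t_0}\int e^{\lambda|z|}\,Q_t^R(dz)<\infty.\label{eq:moments}
\end{gather}
\end{lemma}

\begin{proof}
Put $u=\xi\cdot z$ and consider the bracket in the definition of $\Lambda_R$. For $|z|\geq1$ it is at most $e^{R|\xi|}$. For $|z|<1$ it equals $e^u-1-u\leq u^2e^{R|\xi|}$ if $|z|\leq R$, and $-1-u\leq u^2$ if $|z|>R$. In all cases it is at most $(1+|\xi|^2)e^{R|\xi|}(1\wedge|z|^2)$, which proves the first claim. Markov's inequality and \eqref{eq:laplace} with $\xi=\lambda x/|x|$ give \eqref{eq:chernoff}. For \eqref{eq:moments}, use $e^{\lambda|z|}\leq\sum_{j=1}^d\big(e^{\lambda\sqrt d\,z_j}+e^{-\lambda\sqrt d\,z_j}\big)$.
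\end{proof}

The next lemma contains all that we need from \eqref{eq:K}. Fix $R_0\geq1$ with $K(R_0)<\infty$ and put
$$
F(x)=f(|x|\vee1),\qquad\varepsilon(R)=C_0K(R)+|\nu_R|.
$$
Then $\nu_R\leq C_0F$ for $R\geq1$, and $\varepsilon(R)\to0$ as $R\to\infty$.

\begin{lemma}\label{lem:F}
The following inequalities hold everywhere.
\begin{itemize}
\item[(a)] $F(x-z)\leq c\,e^{\gamma|z|}F(x)$ for some constant $\gamma\geq\kappa$. In particular, $e^{-\gamma|x|}\leq cF(x)$.
\item[(b)] $\nu_R*\nu_R\leq C_0\,\varepsilon(R)F$ for $R\geq R_0$.
\item[(c)] $F*P_t\leq cF$ for $0<t\leq t_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $v$ be a unit vector, $s\geq2R_0+2$ and $x=(s+1)v$. If $|z-(R_0+2)v|<1$, then $R_0<|z|<R_0+3$ and $R_0<|x-z|<s$. Integrating in \eqref{eq:K} over these $z$ only, we find
$$
|B(0,1)|\,f(R_0+3)\,f(s)\leq K(R_0)\,f(s+1).
$$
As $f$ is positive and monotone, there is thus $\gamma\geq\kappa$ with $f(s\vee1)\leq e^\gamma f(s+1)$ for all $s\geq0$. Iterating $\lceil|z|\rceil$ times gives $F(x-z)\leq e^{\gamma(|z|+1)}F(x)$. For the second claim take $z=x$.

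(b) Let $F_R(z)=F(z)\ind{|z|>R}$. For $|x|>1$ we have $F_R*\nu_R(x)\leq C_0K(R)F(x)$ by the definition of $K$. For $|x|\leq1$ we have $F_R*\nu_R(x)\leq f(1)|\nu_R|=|\nu_R|F(x)$. Hence $F_R*\nu_R\leq\varepsilon(R)F$, and (b) follows from $\nu_R\leq C_0F_R$.

(c) By the bound on $F_R*\nu_R$ and by (a), there is a constant $M$ such that
$$
F*\nu_{R_0}(x)\leq\varepsilon(R_0)F(x)+C_0f(1)\int_{|z|\leq R_0}F(x-z)\,dz\leq MF(x).
$$
Now \eqref{eq:series}, followed by (a) and \eqref{eq:moments}, yields
\[
F*P_t=\sum_{n\geq0}\frac{t^n}{n!}\,F*\nu_{R_0}^{*n}*Q_t^{R_0}\leq e^{Mt_0}\,F*Q_t^{R_0}\leq cF.\qedhere
\]
\end{proof}

\section{Decay of the truncated kernels}\label{sec:short}

We now show that paths without long jumps can be neglected. The factor $t$ in the estimate is what makes Theorem \ref{thm:main} uniform for small times.

\begin{lemma}\label{lem:short}
For all $R\geq1$ and $a\geq1$ there are $c,s_0>0$, depending on $R$ and $a$, such that
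$$
q_t^R(x)\leq c\,t\,e^{-a|x|},\qquad t\in T,\ |x|\geq s_0.
$$
\end{lemma}

\begin{proof}
In this proof constants may depend on $R$ and $a$. Let $m=(d+1)(at_0+1)$ and $\delta=t/m<1$. The function $\nu_\delta-\nu_R$ vanishes outside $B(0,R)$, and by \eqref{eq:poly} it is at most $C_0f(\delta)\leq ct^{-N}$. So \eqref{eq:meyer} gives
\begin{equation}\label{eq:two}
q_t^R(x)\leq q_t^\delta(x)+c\,t^{1-N}\,Q_t^R(B(x,R)).
\end{equation}

For the first term, put $\rho=e^{-(at_0+1)|x|/t}\leq1$, so that $\rho^{d+1}=e^{-|x|/\delta}$. We use \eqref{eq:grad}, noting that $t|\nu_\delta|\leq ct\delta^{-2}\leq c/t$, and \eqref{eq:chernoff} at the level $\delta$ with $\lambda=1/\delta$. They give
$$
\|\nabla q_t^\delta\|_\infty\leq e^{c/t},\qquad Q_t^\delta(B(x,\rho))\leq e^{c/t}\rho^{d+1}.
$$
Comparing $q_t^\delta(x)$ with the mean of $q_t^\delta$ over $B(x,\rho)$, we get, with some constant $c_1$,
$$
q_t^\delta(x)\leq\rho\,\|\nabla q_t^\delta\|_\infty+\frac{Q_t^\delta(B(x,\rho))}{|B(0,1)|\,\rho^d}
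\leq e^{c_1/t}\rho\leq e^{(c_1-|x|)/t}\,e^{-a|x|}.
$$
Since $e^{-1/t}\leq t$, this is at most $t\,e^{-a|x|}$ for $|x|\geq c_1+1$.

For the second term, use \eqref{eq:chernoff} with $\lambda=a+\frac{1}{2R}\log(t_0/t)$. As $t(1+\lambda^2)e^{R\lambda}\leq2te^{2R\lambda}=2t_0e^{2Ra}$, we obtain
$$
Q_t^R(B(x,R))\leq c\,e^{-a|x|}\,(t/t_0)^{(|x|-R)/(2R)}\leq c\,t^Ne^{-a|x|},\qquad|x|\geq(2N+1)R.
$$
Inserting both bounds into \eqref{eq:two} proves the lemma.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence of $p_t$ was shown in Section \ref{sec:prel}. Let $R\geq R_0$, $r\geq1$, $t\in T$, $\theta\in E$ and $|y|\leq\varrho$. Constants may now depend on $\varrho$, but still not on $R$. By \textbf{(C)} we have $\nu(r\theta)\geq C_1F(r\theta)$, so Lemma \ref{lem:F}(a) gives
\begin{equation}\label{eq:dom}
\frac{F(r\theta-w)}{\nu(r\theta)}\leq c\,e^{\gamma|w|},\quad w\in\Rd,\qquad\text{and}\qquad\frac{1}{\nu(r\theta)}\leq c\,e^{\gamma r}.
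\end{equation}
Put
$$
\Delta_r(\theta,w)=\left|\frac{\nu_R(r\theta-w)}{\nu(r\theta)}-e^{\kappa\theta\cdot w}\right|.
$$
By \eqref{eq:dom}, $\Delta_r(\theta,w)\leq ce^{\gamma|w|}$. By \eqref{eq:C}, $\Delta_r(\theta,w)\to0$ as $r\to\infty$, because $\nu_R(r\theta-w)=\nu(r\theta-w)$ once $r>R+|w|$.

We first compare the exponents $\Lambda_R$ and $-\widetilde\psi$. Fatou's lemma and Lemma \ref{lem:F}(b) yield
\begin{equation}\label{eq:fatou}
0\leq-\widetilde\psi(\kappa\theta)-\Lambda_R(\kappa\theta)=\int e^{\kappa\theta\cdot z}\nu_R(z)\,dz
\leq\liminf_{r\to\infty}\frac{\nu_R*\nu_R(r\theta)}{\nu(r\theta)}\leq c\,\varepsilon(R).
\end{equation}
Taking $R=R_0$ and using Lemma \ref{lem:tail}, we see that $-\widetilde\psi(\kappa\theta)$ is finite and bounded above on $E$. Therefore, for all $R\geq R_0$,
\begin{equation}\label{eq:exponents}
0\leq e^{-t\widetilde\psi(\kappa\theta)}-e^{t\Lambda_R(\kappa\theta)}\leq c\,\varepsilon(R).
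\end{equation}

Write $x=r\theta-y$. By \eqref{eq:key} and \eqref{eq:exponents},
$$
\left|\frac{p_t(x)}{t\,\nu(r\theta)}-e^{-t\widetilde\psi(\kappa\theta)+\kappa\theta\cdot y}\right|\leq I_0+I_1+I_2+c\,\varepsilon(R),
$$
where
$$
I_0=\frac{q_t^R(x)}{t\,\nu(r\theta)},\qquad
I_1=\left|\frac{\nu_R*Q_t^R(x)}{\nu(r\theta)}-e^{t\Lambda_R(\kappa\theta)+\kappa\theta\cdot y}\right|,\qquad
I_2=\frac{t\,\nu_R*\nu_R*P_t(x)}{\nu(r\theta)}.
$$

\emph{No long jump.} Lemma \ref{lem:short} with $a=\gamma+1$ and \eqref{eq:dom} show that, for fixed $R$, we have $I_0=O(e^{-r})$ as $r\to\infty$, uniformly in $(t,\theta,y)$.

\emph{Two or more long jumps.} Lemma \ref{lem:F}(b),(c) and \eqref{eq:dom} give
$$
I_2\leq c\,\varepsilon(R)\,\frac{F(r\theta-y)}{\nu(r\theta)}\leq c\,\varepsilon(R).
$$

\emph{One long jump.} By \eqref{eq:laplace},
$$
I_1\leq\int\Delta_r(\theta,y+z)\,Q_t^R(dz).
$$
For fixed $R,t,\theta,y$ this tends to $0$ as $r\to\infty$, by \eqref{eq:moments} and dominated convergence. Under the hypothesis of (b) we have, for fixed $R$,
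$$
\eta_r:=\sup_{\theta\in E,\ w\in\Rd}e^{-(\gamma+1)|w|}\Delta_r(\theta,w)\longrightarrow0 .
$$
Indeed, for any $\ell>0$ the expression under the supremum is at most $ce^{-\ell}$ when $|w|>\ell$, and it tends to $0$ uniformly when $|w|\leq\ell$. Hence $I_1\leq c\,\eta_r\int e^{(\gamma+1)|z|}Q_t^R(dz)$, which by \eqref{eq:moments} tends to $0$ uniformly in $(t,\theta,y)$.

Altogether,
$$
\limsup_{r\to\infty}\left|\frac{p_t(r\theta-y)}{t\,\nu(r\theta)}-e^{-t\widetilde\psi(\kappa\theta)+\kappa\theta\cdot y}\right|\leq c\,\varepsilon(R).
$$
In case (b) the same holds with the supremum over $T\times E\times B(0,\varrho)$ inside the upper limit. Letting $R\to\infty$ proves (a) and (b).
\end{proof}

\section{The case of finite L\'evy measures}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
If $A$ is positive definite, the integral in \eqref{eq:weakD} is at most $ct^{-(d+1)/2}$. So \eqref{eq:weakD} holds on $(0,t_0]$, and the proof above applies as it stands.

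Let $A=0$ and $|\nu|<\infty$. Replacing $y$ by $y+t\widetilde b$, we may assume that $\widetilde b=0$. With $\mu=\nu-\nu_R$, the measure $Q_t^R$ consists of an atom of mass $e^{-t|\nu|}$ at the origin and the density $\widetilde q^{\,R}_t=e^{-t|\nu|}\sum_{n\geq1}t^n\mu^{*n}/n!$. The binomial expansion of $(\mu+\nu_R)^{*n}$ gives, at every point,
$$
\widetilde p_t=\widetilde q^{\,R}_t+t\,\nu_R*Q_t^R+\sum_{n\geq2}\frac{t^n}{n!}\,\nu_R^{*n}*Q_t^R .
$$
As before, the last sum is at most $t^2\nu_R*\nu_R*P_t$. This replaces \eqref{eq:key}. Lemmas \ref{lem:tail} and \ref{lem:F} do not use \eqref{eq:weakD}, so Section \ref{sec:proof} applies once we check Lemma \ref{lem:short} for $\widetilde q^{\,R}_t$.

Among $n$ vectors with sum $x$, one has length at least $|x|/n$. Hence, for $|x|\geq1$,
$$
\mu^{*n}(x)\leq n|\nu|^{n-1}C_0f(1/n)\leq c\,n^{N+1}|\nu|^{n-1}.
$$
Moreover, $\mu^{*n}(x)=0$ unless $|x|\leq nR$. Thus for $a\geq1$, $|x|\geq1$ and $t\leq t_0$,
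$$
\widetilde q^{\,R}_t(x)\leq c\,t\,e^{-a|x|}\sum_{n\geq1}\frac{n^{N+1}e^{aRn}(t_0|\nu|)^{n-1}}{n!},
$$
and the series converges.
\end{proof}

\section{Discussion of further classes of semigroups}\label{sec:ex}

The examples in \cite[Section 6]{KS} that satisfy \textbf{(A)}--\textbf{(D)} need no new comment. Here are two that violate these assumptions and are covered by Remark \ref{rem:main}(a).

\begin{example}[Degenerate Gaussian part]
Conditions \textbf{(B)}--\textbf{(D)} do not involve $A$. So one may add a diffusion acting only in some directions to any jump part that satisfies them. For instance, \eqref{eq:main} holds for the operator $\partial_{x_1}^2-(-\Delta)^{\alpha/2}$ on $\Rd$, where $d\geq2$ and $0<\alpha<2$.
\end{example}

\begin{example}[Slowly growing symbol]
Let $d\geq2$, $A=0$ and $\nu(x)=f(|x|)$, where $f(s)=s^{-d}\log(e/s)$ for $s\leq1$ and $f(s)=s^{-d-1}$ for $s>1$. One of $|z|$ and $|x-z|$ is at least $|x|/2$, so $K(R)\leq c/R$ for $R\geq1$. Condition \eqref{eq:poly} is clear, and \textbf{(C)} holds locally uniformly with $E=\Sd$ and $\kappa=0$. The mean of $1-\cos(\xi\cdot z)$ over the sphere $|z|=s$ is comparable to $1\wedge(s|\xi|)^2$, so $\Re\Phi(\xi)$ is comparable to $\log^2|\xi|$ for $|\xi|\geq2$. The substitution $|\xi|=e^u$ then shows that, as $t\to0$, the logarithm of the integral in \textbf{(D)} is comparable to $1/t$. On the other hand, $\log\Psi_-(1/t)$ is comparable to $t^{-1/2}$. Thus \textbf{(D)} fails on $T=(0,1]$, whereas \eqref{eq:weakD} holds. We conclude that $p_t(x)/(t\,\nu(x))\to1$ as $|x|\to\infty$, uniformly in $t\in(0,1]$.
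\end{example}

\end{document}
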